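\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{MOMENTUM TRANSFER AND INHOMOGENEOUS EVOLUTION OF FRACTURE FUNCTIONS AT HIGHER ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the inhomogeneous evolution of fracture functions to their behaviour at large momentum transfer $t$, to all orders in $\alpha_s$. This gives the $t$ dependence at next-to-leading order and, at large $\beta$, with next-to-next-to-leading logarithmic accuracy. For the inhomogeneous kernels, known so far to two loops, we sum the two highest towers of large-$\beta$ logarithms in closed form and obtain all such logarithms at three loops, for quarks and gluons.
\end{abstract}

\section{Introduction}

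Deep inelastic events with a fast proton in the final state have been measured at HERA both in the diffractive region and at larger energy loss. De Florian and Sassot \cite{DFS} showed that one fracture function \cite{TV} describes both sets of data, including their scale dependence. They took the dependence on the momentum transfer $t$ from a measured exponential. They treated the inhomogeneous term of the evolution equations at leading order (LO), and found it unimportant in the measured range.

Later analyses have used more data and higher-order homogeneous evolution \cite{FITS}. There has been less progress on the two ingredients that distinguish fracture functions from parton densities. The perturbative $t$ dependence is known at LO \cite{CGT,CMT}, and in the small-$x$ approximation \cite{CJS}. The inhomogeneous kernels are known at one loop \cite{TV,GRAU}, and at two loops for the quark combinations that enter $F_2$ \cite{DGS,DS}. We know of no result beyond two loops.

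Here we extend both ingredients. We first derive an exact relation between them, which yields the $t$ dependence at next-to-leading order (NLO), Eq.~(\ref{nlo}). We then consider large $\beta$, where the fit of Ref.~\cite{DFS} fixes the shape by hand and where each order brings two more logarithms. There we resum the $t$ spectrum, Eq.~(\ref{nnll}), and obtain the kernels at two loops, at three loops and to all orders, Eqs.~(\ref{K2}), (\ref{K3}) and (\ref{all}). Finally we compare with published two- and three-loop results that were not used as input. The work is analytic, and we present no new fit.

The link between the two ingredients was found at LO in Ref.~\cite{CGT}, and a similar two-loop link exists for double parton distributions \cite{DGPS}. Extracting all-order kernels from $d$-dimensional double logarithms is an idea due to Vogt \cite{VOGT}, who applied it to the off-diagonal splitting functions (see also Ref.~\cite{ASV}). The Bernoulli function he found will reappear below.

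\section{Definitions}

Let $x$ and $z=1-\xi$ be the fractions of the target's light-cone momentum carried by the active parton and by the detected hadron, and let $\beta=x/\xi$. The hadron has transverse momentum $p_T$. For a proton $-t=(p_T^2+m^2\xi^2)/z$, so a cut on $t$ is a cut on $p_T$.

We use the $\MS$ scheme in $d=4-2\ep$ dimensions, with $a=\alpha_s(\mu)/2\pi$ and
\[
\frac{da}{d\ln\mu^2}=-\ep a+b(a),\qquad b=-b_0a^2-b_1a^3-\dots,\qquad b_0=\frac{11C_A}{6}-\frac{n_f}{3}.
\]
The parton densities $f$ and fragmentation functions $D$ evolve with the kernels $\cP$ and $\cP^T$, whose lowest-order terms are $a\cP^{(0)}$ and $a\cP^{T(0)}$.

Consider a parton $j$ that produces an active parton $i$ and a fragmenting parton $k$, with fractions $u$ and $v$ of its momentum. Unobserved radiation carries the remainder $w=1-u-v$. For a coefficient $\Phi(u,v)$ of this process we write
\begin{equation}
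[\Phi\circ fD]_i(x,z)=\sum_{j,k}\int\frac{dy}{y^2}\int\frac{dy'}{y'}\,
\Phi_{ki\leftarrow j}\Big(\frac xy,\frac{y'}{y}\Big)f_j(y)\,D_k\Big(\frac z{y'}\Big).
\end{equation}
The fracture function integrated over $p_T$ obeys
\begin{equation}
\frac{dM}{d\ln\mu^2}=\cP\otimes M+K\circ fD,\qquad K=aK_1+a^2K_2+\dots
\label{evol}
\end{equation}
The two-loop kernels of Refs.~\cite{DGS,DS} are $P^{(1)}_{ki\leftarrow j}(u,v)=uK_2(u,uv)$.

We rely on three standard factorization properties, which hold at the usual level of rigour of perturbative QCD.

(a) The fracture function at fixed $p_T$, called ${\cal M}$, renormalizes like a parton density. It gives the structure functions through the inclusive coefficient functions \cite{FACT}. Therefore
$M^{\rm cut}=\int_0^{p_c^2}dp_T^2\,{\cal M}$ evolves homogeneously.

(b) For $p_T\gg\Lambda_{\rm QCD}$, collinear factorization \cite{EGMPR,CGT,CMT} gives, up to power corrections,
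\begin{equation}
p_T^2\,{\cal M}=T\circ fD ,
\label{tail}
\end{equation}
with $T$ finite at $\ep=0$. It depends on $L=\ln(k_T^2/\mu^2)$, where $k_T=p_Ty'/z$ is the transverse momentum of parton $k$.

(c) Soft gluons couple to energetic partons through Wilson lines, as in threshold resummation at large $p_T$ \cite{LOS,BS}.

At lowest order,
\begin{equation}
T=a\,e^{-\ep L}\,\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}\,P(u,\ep)\,\delta(w),\qquad P(u,\ep)=P+\ep P'+\dots,
\label{born}
\end{equation}
where $P(u,\ep)$ is the real splitting function listed in Table~\ref{tab}.

Differentiating $f$ and $D$ gives, for any $\Phi(u,v,L)$,
\begin{equation}
\frac{d\,(\Phi\circ fD)}{d\ln\mu^2}=\cP\otimes(\Phi\circ fD)+[(\cD+\Delta)\Phi]\circ fD .
\label{deriv}
\end{equation}
Here $\cD=-\partial_L+(b-\ep a)\partial_a$, and
\begin{align}
(\Delta\Phi)_{ki\leftarrow j}=\sum_l\int\frac{dy}{y}\Big[&\frac1y\,\Phi_{ki\leftarrow l}\Big(\frac uy,\frac vy,L\Big)\cP_{lj}(y)
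+\Phi_{li\leftarrow j}\Big(u,\frac vy,L-2\ln y\Big)\cP^T_{kl}(y)\nonumber\\
&-\cP_{il}(y)\,\Phi_{kl\leftarrow j}\Big(\frac uy,v,L\Big)\Big].
\label{Delta}
\end{align}
The shift of $L$ arises because a final-state collinear splitting rescales the transverse momentum by $y$. We expand $\Delta=a\Delta_1+a^2\Delta_2+\dots$ Property (a) implies $(\cD+\Delta)T=0$.

\section{Momentum transfer dependence}

For $\ep>0$ the integral of Eq.~(\ref{tail}) above a cut $p_c\gg\Lambda_{\rm QCD}$ converges at each order. The integral of ${\cal M}$ over all $p_T^2$ is then
\[
M^{\rm cut}+W\circ fD,\qquad W(L)=\int_L^\infty dL'\,T(L'),
\]
with $L$ evaluated at the cut. The function $W$ has poles in $\ep$ and satisfies $(\cD+\Delta)W=0$.

Write $W=-R-Y$, where $Y$ contains only the poles and $R$ is regular at $\ep=0$. Since $\partial_LW=-T$ is finite, $Y$ does not depend on $L$, and $\partial_LR=T$. The $\MS$ fracture function is defined by removing the poles \cite{GRAU,DGS}, so
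\begin{equation}
M=M^{\rm cut}-R\circ fD .
\label{match}
\end{equation}
Equation~(\ref{deriv}) now reproduces Eq.~(\ref{evol}), with
\[
K=-(\cD+\Delta)R=(\cD+\Delta)Y .
\]
The first expression has no negative powers of $\ep$. The second has no positive powers and does not depend on $L$. Hence $K$ is independent of both $\ep$ and $L$, and
\begin{equation}
T=K+\big[(b-\ep a)\,\partial_a+\Delta\big]R
\label{master}
\end{equation}
holds to all orders in $a$ and $\ep$.

At order $a$, Eqs.~(\ref{born}) and (\ref{master}) give $K_1=P\,\delta(w)$ and, at $\ep=0$,
\[
R=a\,Q(u)\,\delta(w),\qquad Q=LP-P' .
\]
At order $a^2$ and $\ep=0$ they give $T_2=K_2+(\Delta_1-b_0)\,Q\,\delta(w)$. The delta function removes the integrals in Eq.~(\ref{Delta}), and we obtain the NLO coefficient of the $t$ spectrum:
\begin{align}
T_{2,ki\leftarrow j}={}&K_{2,ki\leftarrow j}-b_0\,Q_{ki\leftarrow j}(u)\,\delta(w)
+\sum_l\bigg\{\frac{\cP^{(0)}_{lj}(u+v)}{u+v}\,Q_{ki\leftarrow l}\Big(\frac u{u+v}\Big)\nonumber\\
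&+\frac{1}{1-u}\,\cP^{T(0)}_{kl}\Big(\frac v{1-u}\Big)\Big[Q_{li\leftarrow j}(u)-2P_{li\leftarrow j}(u)\ln\frac v{1-u}\Big]\nonumber\\
&-\frac1{1-v}\,\cP^{(0)}_{il}\Big(\frac u{1-v}\Big)\,Q_{kl\leftarrow j}(1-v)\bigg\}.
\label{nlo}
\end{align}
This holds for all $u$ and $v$. With the kernels of Refs.~\cite{DGS,DS}, it is explicit for the quark combinations in $F_2$. Setting $\mu=p_T$ and evolving homogeneously to the photon virtuality sums the logarithms of the ratio of the two scales.

\section{Large $\beta$}

Since $1-x-z=\xi(1-\beta)$, the limit $\beta\to1$ at fixed $x$ forces $w\to0$. We put $\ub=1-u$ and take moments at fixed $u$:
\[
\tilde\Phi(u,N)=\int_0^{\ub}dv\,(v/\ub)^{N-1}\,\Phi(u,v),\qquad \lambda=2\ln(Ne^{\gamma_E}).
\]
At large $N$ the weight becomes $e^{-Nw/\ub}$. We drop terms suppressed by $1/N$, which include those with soft quarks. Only the four channels of Table~\ref{tab} and their charge conjugates remain, and they do not mix.

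\begin{table}[t]
\caption{Channels $j\to(i,k)$, with $i$ active and $k$ fragmenting.\label{tab}}
\begin{center}
\small
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|c|c|}\hline
Channel&$c$&$P(u,\ep)$&$(1-2\ep)\,\rho(\ep)$\\ \hline
$q\to(q,g)$&$C_A$&$C_F\dfrac{1+u^2-\ep\ub^2}{\ub}$&$(C_F-C_A)\dfrac{\ub(u+\ep\ub)}{1+u^2-\ep\ub^2}$\\ \hline
$q\to(g,q)$&$-\dfrac1{N_c}$&$C_F\dfrac{1+\ub^2-\ep u^2}{u}$&$\dfrac{2b_0-3C_F}{\ep}+\dfrac1{N_c}+\dfrac{C_A+2n_f}{3(3-2\ep)}$\\ \hline
$g\to(q,\bar q)$&$C_A$&$\dfrac{u^2+\ub^2-\ep}{2(1-\ep)}$&$(C_A-C_F)\dfrac{u-\ep}{u^2+\ub^2-\ep}$\\ \hline
$g\to(g,g)$&$C_A$&$2C_A\dfrac{(1-u\ub)^2}{u\ub}$&$\dfrac{\ub(u^2+2\ep\ub)\,[n_f-C_A(1-\ep)]}{2(1-\ep)^2(3-2\ep)(1-u\ub)^2}$\\ \hline
\end{tabular}
\end{center}
\end{table}

The space-like and time-like diagonal kernels have the same large-$N$ moments, $-2A_j\ln(Ne^{\gamma_E})+B_j$ \cite{CUSP}. Here
\[
A_j=C_j(a+\kappa a^2+\dots),\qquad \kappa=C_A\Big(\frac{67}{18}-\zeta_2\Big)-\frac{5n_f}9,
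\]
while $B_q=\frac32C_Fa+\dots$ and $B_g=b_0a+\dots$

The three splittings in Eq.~(\ref{Delta}) increase $w$ by $1-y$, $\ub(1-y)$ and $u(1-y)$. They therefore produce these moments at $N/\ub$, $N$ and $Nu/\ub$. The shift of $L$ is of order $1/N$. Thus $\Delta$ becomes a multiplicative factor:
\begin{equation}
\Delta=-\bar A\lambda+G,\qquad
G=2A_j\ln\ub+2A_i\ln\frac u{\ub}+B_j+B_k-B_i ,
\label{DeltaN}
\end{equation}
where $\bar A=A_j+A_k-A_i=c\,(a+\kappa a^2+\dots)$ and
\[
c=C_j+C_k-C_i .
\]
We write $G=aG_1+a^2G_2+\dots$

Now consider the contributions to $T$. The operator that defines ${\cal M}$ is a parton field attached to a light-like Wilson line in the representation of $i$. Every unobserved parton has a momentum fraction below $w$, so modes with large fractions and virtuality $k_T^2$ occur only in loops. They build the squared space-like splitting amplitude $H$, which does not depend on $N$.

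Modes collinear to $j$ or $k$ give scaleless integrals, whose poles are absorbed in $f$ and $D$. Modes collinear to the Wilson line see only the total colour of $j$ and $k$. Their integrals are also scaleless, since only their light-cone fraction is measured.

By (c), the remaining soft modes are emitted from three Wilson lines, which have a single colour structure. Invariance under rescaling of the three directions allows only one scale, $\mu_s=k_Te^{-\gamma_E}/N$. Consequently
\begin{equation}
\tilde T=H(u,L,a,\ep)\,S(\ell,a,\ep),\qquad \ell=\ln(\mu^2/\mu_s^2)=\lambda-L ,
\label{HS}
\end{equation}
with each factor minimally subtracted.

We have $\cD\ln\tilde T=-\Delta$. Since $H$ is independent of $\lambda$, and $S$ depends on $\lambda$ only through $\ell$, Eq.~(\ref{DeltaN}) forces
\begin{equation}
\cD\ln S=\bar A\,\ell+\gamma_S,\qquad \cD\ln H=\bar AL-G-\gamma_S .
\label{RG}
\end{equation}
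The known two-loop poles of splitting amplitudes \cite{BN} fix
\[
\gamma_S=c\,\gamma_2\,a^2+\dots,\qquad
\gamma_2=C_A\Big(\frac{101}{27}-\frac72\zeta_3\Big)-\frac{14n_f}{27}-\frac{b_0\zeta_2}2 .
\]

For the one-loop soft function we need
\begin{equation}
e^{\ep\gamma_E}\!\int\frac{d^{2-2\ep}{\bf l}}{\pi^{1-\ep}}\frac{{\bf q}^2}{{\bf l}^2({\bf l}-{\bf q})^2}
=-\frac{2\,\Omega}{\ep}({\bf q}^2)^{-\ep},\qquad
\Omega=\frac{e^{\ep\gamma_E}\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
\label{int}
\end{equation}
Only the dipole formed by $j$ and $k$ has a scale. Its emission probability is $ac\,\mu^{2\ep}dw/w$ times Eq.~(\ref{int}), with ${\bf q}=w\,{\bf k}_T/\ub$. Integrating with the weight $e^{-Nw/\ub}$ gives
\[
\frac{ac}{\ep^2}\,e^{\ep\ell-\ep\gamma_E}\,\Gamma(1+\ep)\Gamma^2(1-\ep).
\]
After subtraction of the poles,
\begin{equation}
S=1+ac\Big[\frac{\ell^2}2+\frac{3\zeta_2}2+\ep\Big(\frac{\ell^3}6+\frac{3\zeta_2}{2}\ell+\frac{\zeta_3}3\Big)+\dots\Big]+\dots
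\label{S1}
\end{equation}
At $\ep=0$ this coincides with the soft function for direct photon production \cite{BS}, which has one line crossed.

At $L=0$ we write the hard factor as
\begin{equation}
H=aP\,(1+p_1\ep+p_2\ep^2+\dots)\,[1+a(h_0+h_1\ep+\dots)+\dots].
\label{H}
\end{equation}
The $p_m$ follow from Eq.~(\ref{born}), and in particular $p_1=P'/P$. For the loop correction we take the splitting amplitudes of Ref.~\cite{BDKS}, as given in Eqs.~(3.11)--(3.18) of Ref.~\cite{ST}. We cross them to the fractions $1/u$ and $-\ub/u$ and the virtuality $-k_T^2/\ub$. The $i0$ prescription affects only the imaginary part \cite{CDR}, so the unrenormalized relative correction is $aV$, with
\begin{align}
V=\Omega\,\ub^{\,\ep}\Big\{-\frac c{\ep^2}+\rho(\ep)+\sum_{m\ge1}\ep^{m-2}\big[&(C_i+C_j-C_k)\,{\rm Li}_m(\ub)\nonumber\\
&+(C_i+C_k-C_j)\,{\rm Re\,Li}_m(1/\ub)\big]\Big\}
\label{V}
\end{align}
and $\rho$ as in Table~\ref{tab}. The coefficients $h_m$ are given by
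\begin{equation}
h_0+h_1\ep+\dots=V+\frac c{\ep^2}+\frac{G_1-b_0}{\ep}.
\label{h}
\end{equation}
Using ${\rm Li}_1(\ub)=-\ln u$ and ${\rm Re\,Li}_1(1/\ub)=\ln(\ub/u)$, one sees that the right-hand side is finite in all four channels. This tests Eq.~(\ref{HS}), because $G_1$ was obtained from the evolution kernels alone.

Solving Eq.~(\ref{RG}) at $\ep=0$ and $\mu=k_T$ gives the resummed spectrum:
\begin{equation}
\tilde T=aP\,(1+ah_0)\Big[1+\frac32\zeta_2c\,a(\mu_s)\Big]
\exp\int_{\mu_s^2}^{k_T^2}\frac{d\mu'^2}{\mu'^2}\Big[\bar A\ln\frac{\mu'^2}{\mu_s^2}+\gamma_S\Big].
\label{nnll}
\end{equation}
The coupling in the integrand is $a(\mu')$, and we require $\mu_s\gg\Lambda_{\rm QCD}$. With the three-loop $A_j$ \cite{VMV} and three-loop running, this has next-to-next-to-leading logarithmic accuracy.

\section{Scale dependence}

We now solve Eq.~(\ref{master}) for the kernel. At $L=0$ expand $\tilde T=\sum_m\ep^m\tilde T^{(m)}$ and $a\partial_a\tilde R=\sum_m\ep^m r_m$. Define $E=(\Delta+b\,\partial_a)(a\partial_a)^{-1}$, so that
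\[
E\,a^n=\frac1n\big[(\Delta_1-nb_0)\,a^{n+1}+(\Delta_2-nb_1)\,a^{n+2}+\dots\big].
\]
Equation~(\ref{master}) becomes
\[
\tilde T^{(0)}=\tilde K+Er_0,\qquad \tilde T^{(m)}=Er_m-r_{m-1}\quad(m\ge1).
\]
Applying $E^m$ and summing, the $r_m$ cancel in pairs:
\begin{equation}
\tilde K=\sum_{m\ge0}E^m\,\tilde T^{(m)} .
\label{KE}
\end{equation}
The sum is finite at each order, because $E$ raises the power of $a$. With a subscript for that power, the first cases are
\begin{align*}
\tilde K_2&=\tilde T_2^{(0)}+(\Delta_1-b_0)\tilde T_1^{(1)},\\
\tilde K_3&=\tilde T_3^{(0)}+\tfrac12(\Delta_1-2b_0)\big[\tilde T_2^{(1)}+(\Delta_1-b_0)\tilde T_1^{(2)}\big]+(\Delta_2-b_1)\tilde T_1^{(1)} .
\end{align*}

Put $H_0=h_0+\frac32c\zeta_2$ and $H_1=h_1+\frac13c\zeta_3$. Equations~(\ref{RG}), (\ref{S1}) and (\ref{H}) give
\begin{align*}
\tilde T_2^{(0)}/P&=\tfrac12c\lambda^2+H_0,\\
\tilde T_2^{(1)}/P&=\tfrac16c\lambda^3+\tfrac12cp_1\lambda^2+\tfrac32c\zeta_2\lambda+H_1+p_1H_0,\\
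\tilde T_3^{(0)}/P&=\tfrac18c^2\lambda^4+\tfrac16cb_0\lambda^3+\tfrac12c(H_0+\kappa)\lambda^2+c\big(\gamma_2+\tfrac32b_0\zeta_2\big)\lambda+{\rm const}.
\end{align*}
We insert $\Delta_1=-c\lambda+G_1$ and $\Delta_2=-c\kappa\lambda+G_2$. The two-loop kernel is
\begin{equation}
\tilde K_2/P=\tfrac12c\lambda^2-cp_1\lambda+H_0+(G_1-b_0)p_1 .
\label{K2}
\end{equation}
This includes the $\delta(w)$ term, and it covers the gluon fracture function, which Refs.~\cite{DGS,DS} did not reach. At three loops,
\begin{align}
\tilde K_3/P={}&\frac{c^2}{24}\lambda^4+\frac c{12}(G_1-3cp_1)\lambda^3
+\frac c2\Big[h_0+\kappa+\Big(\frac{G_1}2-b_0\Big)p_1+cp_2\Big]\lambda^2\nonumber\\
&+c\Big[\gamma_2+\frac34\zeta_2G_1-\frac{H_1+p_1H_0}2-\kappa p_1-\Big(G_1-\frac32b_0\Big)p_2\Big]\lambda+{\rm const}.
\label{K3}
\end{align}
This fixes every distribution $[\ln^m w/w]_+$ of the three-loop kernel. The constant requires $H$ and $S$ at two loops, and we have not computed it.

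To reach all orders, treat $X=ac\lambda^2$ and $\eta=\ep\lambda$ as quantities of order one and expand in $1/\lambda$. The two-loop constants and the three-loop $\bar A$ first enter at relative order $\lambda^{-4}$. The four highest towers of logarithms therefore follow from Eq.~(\ref{KE}) and two-loop anomalous dimensions. We sum the first two.

At the scale $\mu^2e^{-\tau}$ the $d$-dimensional coupling is
\[
ae^{\ep\tau}+a^2b_0\,e^{\ep\tau}(e^{\ep\tau}-1)/\ep+\dots
\]
To the accuracy needed, $\ln S$ is the integral of $c(\lambda-\tau)$ times this coupling over $0<\tau<\lambda$. With $\varphi(\eta)=(e^\eta-1-\eta)/\eta^2$, this gives
\begin{equation}
\frac{\tilde T}{aP}=e^{X\varphi(\eta)}\Big[1+\frac{p_1\eta}\lambda+\frac{b_0X^2}{c\lambda}\,\frac{\varphi(2\eta)-\varphi(\eta)}{\eta}+O(\lambda^{-2})\Big].
\label{Tnll}
\end{equation}
Equation~(\ref{KE}) replaces $a^n\ep^m$ by $a^{n+m}\prod_{q=n}^{n+m-1}(\Delta_1-qb_0)/q$, up to relative order $\lambda^{-2}$. Setting $r=s+m$, this means
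\begin{equation}
aX^s\eta^m\;\to\;a\,(-1)^m\frac{s!}{r!}X^r
\Big[1-\frac{(r-s)G_1}{c\lambda}+\frac{b_0\,[r(r+1)-s(s+1)]}{2c\lambda}\Big].
\label{rule}
\end{equation}

Introduce the generating function of the Bernoulli numbers,
\[
g(\eta)=\frac\eta{1-e^{-\eta}}=\sum_rg_r\eta^r=1+\frac\eta2+\frac{\eta^2}{12}-\frac{\eta^4}{720}+\dots,
\]
and put $\psi(\eta)=\eta\varphi(-\eta)=1-1/g$. Expanding the exponential in Eq.~(\ref{Tnll}) and applying Eq.~(\ref{rule}) leads to the sums
\begin{gather*}
\sum_s\psi^s=g,\qquad \sum_ss\,\psi^s=g^2-g,\qquad \sum_ss(s+1)\psi^s=2(g^3-g^2),\\
\big[\psi(\eta)-\tfrac12\psi(2\eta)\big]\sum_s(s+1)(s+2)\psi^s=g^3-g^2-\tfrac12\eta g .
\end{gather*}
The last one comes from the $b_0$ term of Eq.~(\ref{Tnll}), and uses $\psi(2\eta)=1-1/g+\eta/(2g^2)$.

The terms $g^3-g^2$ cancel between the two $b_0$ contributions. The coefficient of $X^r/r!$ in $\tilde K/(aP)$ is then the coefficient of $\eta^r$ in
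\[
g-\frac{p_1}\lambda\,\eta g-\frac{G_1}{c\lambda}\,(rg+g-g^2)+\frac{b_0}{2c\lambda}\,\big[r(r+1)g-\eta g\big].
\]
Finally, the identity $g-g^2=\eta g'-\eta g$ yields
\begin{align}
\frac{\tilde K}{aP}=\sum_{r\ge0}\frac{g_rX^r}{r!}
+a\lambda\sum_{r\ge1}\frac{X^{r-1}}{r!}\Big[&\Big(G_1-cp_1-\frac{b_0}2\Big)g_{r-1}\nonumber\\
&+\Big(\frac{r(r+1)}2b_0-2rG_1\Big)g_r\Big].
\label{all}
\end{align}
This contains all terms $a^{r+1}\lambda^{2r}$ and $a^{r+1}\lambda^{2r-1}$ of $\tilde K$. The cases $r=1,2$ agree with Eqs.~(\ref{K2}) and (\ref{K3}). At four loops the $\lambda^6$ term vanishes, and
\[
\tilde K_4/P=\frac{c^2}{72}\Big(G_1-cp_1-\frac{b_0}2\Big)\lambda^5+O(\lambda^4).
\]

Two consequences concern leading protons. First, all these logarithms are proportional to $c$. In the channel $q\to(g,q)$, where a valence quark goes on to fragment, $c=-1/N_c$. There they are colour suppressed, and the double logarithm has the opposite sign to that of the other channels.

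Second, the kernel does not exponentiate, although the spectrum behaves as $e^{X/2}$. The first sum in Eq.~(\ref{all}) is Vogt's function ${\cal B}_0(-X)$ \cite{VOGT}. Using $g_{2s}=2(-1)^{s+1}\zeta_{2s}/(2\pi)^{2s}$, it equals
\[
1+\frac X2+2\sum_{m\ge1}\Big(1-\cos\frac X{2\pi m}\Big).
\]
We bound $1-\cos\theta$ by $\min(2,\theta^2/2)$, and the sum by the integral over $m>0$. The last term then lies between $0$ and $2|X|/\pi$. The sum of the leading logarithms thus grows no faster than the two-loop term.

The large-$N$ moment of the inhomogeneous term, taken in $z/(1-x)$, is
\[
\sum_{j,k}\tilde K_{ki\leftarrow j}(x,N)\,\tilde f_j\big(N/(1-x)\big)\,\tilde D_k(N),
\]
where $\tilde f$ and $\tilde D$ are ordinary Mellin moments. Suppose that $f$ and $D$ vanish at their endpoints with powers $\alpha_f$ and $\alpha_D$. The term then vanishes as $(1-\beta)^{\alpha_f+\alpha_D+1}$, up to logarithms, at every order. By the bound above, summing the leading logarithms does not change this power. It is much larger than the exponents $0.1$ and $0.7$ used in Ref.~\cite{DFS}. At large $\beta$, the dominance of homogeneous evolution observed there therefore survives these corrections.

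\section{Fixed-order results}

Two independent comparisons test the relation between the spectrum and the kernels.

The first tests Eq.~(\ref{nlo}), including the shift of $L$, away from $w=0$. Take $j=g$, $i=q$ and a soft fragmenting gluon, $v\to0$. Let $P$ refer to $g\to(q,\bar q)$, and put $y=v/\ub$ and $L=0$.

After integration over the transverse momentum of the antiquark, only the dipole between the antiquark and the Wilson line has a scale. By Eq.~(\ref{int}) it contributes
\[
-\frac{2(2C_F-C_A)}{\ep v}\,P(u,\ep)\,y^{2\ep}\,[1+O(\ep^2)].
\]
The collinear counterterm $\Delta_1T_1/\ep$ is
\[
\frac{1}{\ep v}\big[2(C_F-C_A)P+2C_FP(u,\ep)\,y^{2\ep}\big].
\]
Their sum is $T_2=2(C_A-C_F)(P'+2P\ln y)/v$. Equation~(\ref{nlo}) then requires
\begin{equation}
K_{2,gq\leftarrow g}\;\to\;\frac{2C_A}v\Big[-u\ub+(u^2+\ub^2)\ln\frac v{\ub}\Big],
\end{equation}
with no $C_F$ term. This is the soft limit of the kernel in Eq.~(40) of Ref.~\cite{DGS}, which was extracted there from the complete cross section.

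The second comparison tests Eq.~(\ref{KE}) at three loops. In the channel $q\to(g,q)$, the highest power of $n_f$ at each order comes from quark loops on the active gluon. The final state is then a single quark, so $\tilde K$ must equal the corresponding part of the splitting function $\cP_{gq}(u)$.

With $\nu=n_f/3$, these terms have $b_0=-\nu$, $\Delta=\nu a$ and $Ea^n=\nu(1+1/n)a^{n+1}$. Summing the quark loops gives
\[
\tilde T=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}\,\frac{aP(u,\ep)}{(1+a\nu\Pi)^2},\qquad
\Pi=\frac1\ep\Big[\frac{3(1-\ep)\,\Omega\,\ub^{\,\ep}}{(1-2\ep)(3-2\ep)}-1\Big].
\]
Writing $l=\ln\ub$, we have $\Pi=\frac53+l+\ep\,(\frac{28}9+\frac53l+\frac12l^2-\frac12\zeta_2)+\dots$ Equation~(\ref{KE}) then yields
\begin{align}
\tilde K_2&=-\frac{2n_f}3\Big[P\Big(l+\frac53\Big)+C_Fu\Big],\nonumber\\
\tilde K_3&=\frac{n_f^2}3\Big[P\Big(\frac{l^2}2+\frac{5l}3-\frac13\Big)+C_Fu\Big(l+\frac53\Big)\Big].
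\end{align}
The first line is the $n_f$ term of the two-loop $\cP_{gq}$ \cite{FP}. For the second, we set $C_F=4/3$ and multiply by 8 to convert to powers of $\alpha_s/4\pi$:
\[
\frac{n_f^2}{27}\Big[96\,l^2\Big(\frac1u-1+\frac u2\Big)+320\,l\Big(\frac1u-1+\frac{4u}5\Big)-64\Big(\frac1u-1-2u\Big)\Big].
\]
This is exactly the $n_f^2$ term of the three-loop result, Eq.~(4.34) of Ref.~\cite{VMV}.

\section{Conclusions}

The perturbative $t$ dependence of fracture functions and their inhomogeneous evolution are tied together at all orders by Eq.~(\ref{master}). We have used this relation to take the former from LO to NLO. At large $\beta$ we have resummed the spectrum, and extended the kernels to three loops and, for the two highest towers, to all orders.

The large-$\beta$ results hold at fixed $x$, and they do not sum logarithms of $\xi$ at fixed $\beta$. The spectrum is of leading power in $1/p_T^2$, so it does not replace a non-perturbative input for $|t|\lesssim1$~GeV$^2$. The kernels are free of this last restriction. They show that, near $\beta=1$, the neglect of the inhomogeneous term in the unified description of diffractive and leading-proton data remains justified beyond the order at which it was first examined.

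\end{document}
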